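\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\diff}{diff}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\title{A sharp forest theorem for spanning Alon--Tarsi subdigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa(D)$ be the least number of arcs whose deletion turns a digraph $D$ into an Alon--Tarsi digraph. Deng and Zhu proved that this minimum is attained by a forest. This paper proves that the forest can be chosen to avoid any prescribed vertex and, at the same time, so that the out-neighbours of each vertex in the forest are pairwise non-adjacent in $D$. We show that the maximum of $\kappa(D)$ over all $n$-vertex digraphs is exactly $n-2$, and that even for tournaments it is $n-O(\sqrt n)$. Grytczuk conjectured that it always suffices to delete at most one outgoing arc at each vertex. We confirm this, without any reorientation, for digraphs with semicomplete out-neighbourhoods, which include tournaments, and for digraphs of maximum out-degree at most two. We also prove that a graph has an $F$-avoiding orientation if it has an orientation $D$ with $|F(v)|\le d_D^+(v)$ for all $v$, with equality for at most two vertices of each strong component. Here two cannot be replaced by three.
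\end{abstract}

\section{Introduction and notation}

We consider finite graphs and digraphs without loops, and we allow parallel edges and arcs. A digraph $D$ has vertex set $V(D)$, arc set $A(D)$ and underlying multigraph $\underline D$. An arc set $S\subseteq A(D)$ is regarded as a spanning subdigraph. The words \emph{adjacent}, \emph{cycle}, \emph{forest}, \emph{bridge} and \emph{component} refer to the underlying multigraph. In particular, an isolated vertex is a component, and two arcs with the same ends form a cycle.

\begin{definition}
An arc set $B$ is \emph{Eulerian} if $d_B^+(v)=d_B^-(v)$ for all $v$. Let $\diff(D)$ be the sum of $(-1)^{|B|}$ over all Eulerian sets $B\subseteq A(D)$. We call $D$ an \emph{AT-digraph} if $\diff(D)\ne0$.
\end{definition}

Alon and Tarsi~\cite{AT} proved that the underlying graph of an AT-digraph $D$ can be coloured from any lists of sizes $d_D^+(v)+1$. The following parameter, studied by Deng and Zhu~\cite{DZ}, measures the distance from a digraph to the class of AT-digraphs.

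\begin{definition}
A set $S\subseteq A(D)$ is an \emph{AT-obstruction set} of $D$ if $D-S$ is an AT-digraph. The least size of such a set is $\kappa(D)$, and an AT-obstruction set of this size is \emph{minimum}.
\end{definition}

Deng and Zhu~\cite[Theorem~1]{DZ} proved that in every digraph some minimum AT-obstruction set is a forest. Hence $\kappa(D)\le n-1$ if $D$ has $n$ vertices. Our first theorem places two further restrictions on the forest. Our second theorem determines how large $\kappa(D)$ can be.

\begin{theorem}\label{thm:forest}
Let $D$ be a digraph, let $r\in V(D)$, and let $O$ be any orientation of $\underline D$. Then $D$ has a minimum AT-obstruction set $S$ such that
\begin{enumerate}
\item[\textup{(i)}] $S$ is a forest;
\item[\textup{(ii)}] no arc of $S$ is incident with $r$;
\item[\textup{(iii)}] if two edges $va$ and $vb$ of $\underline S$ are both directed away from $v$ in $O$, then $a$ and $b$ are non-adjacent in $D$.
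\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
\textup{(a)} For every $n\ge2$, the maximum of $\kappa(D)$ over all digraphs $D$ with $n$ vertices is $n-2$.

\textup{(b)} For every integer $q\ge3$, there is a tournament $D$ with $q^2$ vertices and $\kappa(D)\ge q^2-q-1$.
\end{theorem}

By part (a), the forest in Theorem~\ref{thm:forest} may have to be a spanning tree of $D-r$. The extremal digraphs we construct have parallel arcs when $n\ge4$, but part (b) shows that the bound is asymptotically sharp for orientations of simple graphs as well. Indeed, adding a sink does not change $\kappa$, so for every $n\ge9$ there is an $n$-vertex tournament with $\kappa\ge n-3\sqrt n-1$. Thus, even for tournaments, forests cannot be replaced by matchings or by forests with components of bounded size.

The following conjecture of Grytczuk is stated in~\cite{DZ}.

\begin{conjecture}\label{conj:G}
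Every digraph $D$ has an AT-obstruction set containing at most one outgoing arc of each vertex.
\end{conjecture}

Deng and Zhu~\cite[Corollary~3]{DZ} obtained this conclusion after replacing $D$ by another orientation of $\underline D$ with the same out-degrees. Taking $O=D$ in Theorem~\ref{thm:forest} gives a result about $D$ itself.

\begin{corollary}\label{cor:G}
Let $\alpha_D(v)$ be the largest number of pairwise non-adjacent out-neighbours of $v$. Every digraph $D$ has a minimum AT-obstruction set $S$ with
\[
 d_{D-S}^+(v)\ge d_D^+(v)-\alpha_D(v)\qquad(v\in V(D)).
\]
In particular, Conjecture~\ref{conj:G} holds if any two out-neighbours of a vertex are adjacent, and so it holds for tournaments.
\end{corollary}

A different argument handles a class of sparse digraphs.

\begin{proposition}\label{prop:two}
Conjecture~\ref{conj:G} holds for digraphs of maximum out-degree at most two.
\end{proposition}

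We do not settle Conjecture~\ref{conj:G} in general. If it is true, then Theorem~\ref{thm:sharp}(a) shows that all but two vertices may have to lose an arc.

Suppose that each vertex $v$ of a graph $G$ is given a set $F(v)$ of integers. An orientation of $G$ is \emph{$F$-avoiding} if no vertex $v$ has its out-degree in $F(v)$. Akbari, Dalirrooyfard, Ehsani, Ozeki and Sherkati~\cite{ADEOS} conjectured that such an orientation exists whenever $G$ has an orientation $D$ with $|F(v)|<d_D^+(v)$ for all $v$. This was proved in~\cite{DZ}. Wu and Yang~\cite[Theorem~1.6]{WY} then showed, by a general theorem on products of linear forms, that one vertex may have $|F(v)|=d_D^+(v)$. Theorem~\ref{thm:forest} gives the best possible number of such vertices.

\begin{corollary}\label{cor:avoid}
Suppose $G$ has an orientation $D$ such that $|F(v)|\le d_D^+(v)$ for every vertex $v$, with equality for at most two vertices of each strong component of $D$. Then $G$ has an $F$-avoiding orientation.
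\end{corollary}

Three such vertices are too many. Take a directed triangle with $F(v)=\{1\}$ for all $v$: three even out-degrees cannot add up to $3$.

We associate a variable $x_v$ with each vertex $v$. For an integer vector $f$, write $x^f=\prod_vx_v^{f(v)}$. The coefficient of $x^f$ is denoted by $[x^f]$, and the constant term by $\CT$. For an arc $e=u\to v$ and an arc set $S$, put
\[
 \ell_e=x_u-x_v,\qquad y_e=1-\frac{x_v}{x_u},\qquad
 \ell_S=\prod_{e\in S}\ell_e,\qquad P_D=\ell_{A(D)}.
\]
Expanding the product of the $y_e$ gives the formula of Alon and Tarsi~\cite{AT}:
\begin{equation}\label{eq:AT}
 \diff(D)=\CT\prod_{e\in A(D)}y_e=[x^{d_D^+}]P_D.
\end{equation}
For $K\subseteq V(D)$, let $\sigma_K(h)$ be $1$ if the arc $h$ leaves $K$, $-1$ if it enters $K$, and $0$ otherwise. For a cycle $C$ with a chosen traversal, let $\sigma_C(h)$ be $1$ on the forward arcs and $-1$ on the backward arcs.

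\section{Cut and cycle identities}

Whenever a digraph $D$ is fixed, we write
\[
 k=\kappa(D),\qquad p(S)=\diff(D-S).
\]
Thus $p(S)=0$ if $|S|<k$. The first two lemmas are due to Deng and Zhu~\cite[Section~3]{DZ}, and the third is a coefficient version of~\cite[Theorem~2]{DZ} for minimum sets. We derive them from~\eqref{eq:AT}.

\begin{lemma}[Cut identity]\label{lem:cut}
If $R\subseteq A(D)$ has size $k-1$ and $K\subseteq V(D)$, then
\[
 \sum_{h\in A(D)\setminus R}\sigma_K(h)\,p(R+h)=0.
\]
\end{lemma}

\begin{proof}
The derivation $\theta=\sum_{v\in K}x_v\,\partial/\partial x_v$ satisfies $\theta y_h=\sigma_K(h)(1-y_h)$, and $\CT\theta g=0$ for every Laurent polynomial $g$. Taking $g=\prod_{h\notin R}y_h$ gives
\[
 \sum_{h\notin R}\sigma_K(h)\bigl(p(R+h)-p(R)\bigr)=0.
\]
The lemma follows because $p(R)=0$.
\end{proof}

\begin{lemma}[Cycle identity]\label{lem:cycle}
If $W\subseteq A(D)$ has size $k+1$ and $C\subseteq W$ is a cycle, then
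\[
 \sum_{h\in C}\sigma_C(h)\,p(W-h)=0.
\]
\end{lemma}

\begin{proof}
The product of $1-y_h$ over the forward arcs of $C$ equals the product over the backward arcs. Expand both products, multiply by $\prod_{h\notin W}y_h$, and take constant terms. A set $L$ of forward arcs, or of backward arcs, contributes $(-1)^{|L|}p(W\setminus L)$ to its side. The two terms with $L=\varnothing$ cancel, and the terms with $|L|\ge2$ are zero.
\end{proof}

\begin{lemma}[Coefficient formula]\label{lem:coefficient}
If $S\subseteq A(D)$ has size $k$ and $S'$ is any orientation of $\underline S$, then
\[
 p(S)=[x^{d_D^+-d_{S'}^+}]\,\frac{P_D}{\ell_S}.
\]
In particular, suppose that $S$ is a forest. Choose one root in each component, and let $N$ be the set of the other vertices. Then
\begin{equation}\label{eq:roots}
 p(S)=[x^{d_D^+}]\Bigl(\frac{P_D}{\ell_S}\prod_{v\in N}x_v\Bigr).
\end{equation}
\end{lemma}

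\begin{proof}
Let $U$ be the set of arcs of $S$ that are reversed in $S'$. The first coefficient equals
\[
 \CT\prod_{e\in U}(1-y_e)\prod_{e\notin S}y_e
 =\sum_{L\subseteq U}(-1)^{|L|}p(S\setminus L)=p(S).
\]
For~\eqref{eq:roots}, direct every edge of the forest towards its root.
\end{proof}

\section{Minimum AT-obstruction forests}

The next lemma allows us to move part of a component away from any chosen vertex. Its proof is a combinatorial form of the homotopy argument for the Orlik--Solomon complex with nonzero total weight; see Yuzvinsky~\cite{Yuz}. A related computation appears in~\cite[Lemma~3.2]{WY}.

\begin{lemma}[Rooted exchange]\label{lem:exchange}
Let $S$ be a minimum AT-obstruction set, let $X$ be the vertex set of a component of $S$ with $|X|\ge2$, and let $r\in X$. Let $T\subseteq S$ be a spanning tree of this component. For $e\in T$, let $K_e\subseteq X$ be the side of $T-e$ that does not contain $r$. Then there are $e\in T$ and an arc $h$ between $K_e$ and $V(D)\setminus X$ such that $S-e+h$ is a minimum AT-obstruction set.
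\end{lemma}

\begin{proof}
Put $c(e,h)=\sigma_{K_e}(e)\sigma_{K_e}(h)$. Apply Lemma~\ref{lem:cut} to $S-e$ and $K_e$, multiply by $\sigma_{K_e}(e)$, and sum over $e\in T$. This gives
\begin{equation}\label{eq:sum}
 |T|\,p(S)+\sum_{h\notin S}\ \sum_{e\in T}c(e,h)\,p(S-e+h)=0.
\end{equation}

Suppose that $h\notin S$ has both ends in $X$. Let $C$ be the cycle of $T+h$, traversed so that $\sigma_C(h)=1$. If $e\in T\setminus C$, then $c(e,h)=0$. If $e\in T\cap C$, then the traversal crosses the cut of $K_e$ exactly at $e$ and $h$, in opposite directions, and so $c(e,h)=-\sigma_C(e)$. Lemma~\ref{lem:cycle}, applied to $S+h$, now gives
\[
 \sum_{e\in T}c(e,h)\,p(S-e+h)=p(S).
\]

If there are $j$ such arcs $h$, then they and the first term of~\eqref{eq:sum} together contribute $(|T|+j)p(S)\ne0$. Hence $c(e,h)p(S-e+h)\ne0$ for some $e\in T$ and some arc $h$ with an end outside $X$. Since $c(e,h)\ne0$, the other end of $h$ lies in $K_e$.
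\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
We obtain the three properties in turn. The first step is a short proof of the theorem of Deng and Zhu.

Consider the minimum AT-obstruction sets with the fewest components, and suppose that one of them contains a cycle. Among these sets, choose $S$ and a component $X$ containing a cycle $C$ so that $|X|$ is as small as possible. Apply Lemma~\ref{lem:exchange} with a vertex of $C$ as the root. If $e$ is not a bridge of $S$, then $S-e+h$ has fewer components than $S$. If $e$ is a bridge, then $S-e+h$ has as many components as $S$, and one of them is $X\setminus K_e$, which still contains $C$. Both cases contradict our choice. So some minimum AT-obstruction set is a forest.

Among these forests, choose $S$ so that the component $X$ containing $r$ is as small as possible. If $|X|\ge2$, then Lemma~\ref{lem:exchange} gives another such forest in which the component of $r$ is $X\setminus K_e$, a contradiction. Thus $S$ satisfies (i) and (ii).

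In the rest of the proof, directions refer to $O$. A \emph{fork} at $v$ is a pair of edges $e=va$ and $e'=vb$ of the forest, both directed away from $v$, such that some arc $h$ of $D$ joins $a$ and $b$. As $S$ is a forest, $h\notin S$. Lemma~\ref{lem:cycle} gives
\[
 p(S)=\pm p(S-e+h)\pm p(S-e'+h).
\]
So we can replace $e$ or $e'$ by $h$ and still have a minimum AT-obstruction set. The new set is a forest with the same components, and hence satisfies (i) and (ii).

To remove all forks, we process the vertices one at a time. We maintain two conditions: no processed vertex has a fork, and no edge of the forest is directed from an unprocessed vertex to a processed one. Choose a source $v$ of the oriented forest induced by the unprocessed vertices. While there is a fork at $v$, make the above replacement. It removes an edge leaving $v$ and adds an edge between two unprocessed vertices other than $v$. So both conditions are preserved, $v$ remains a source, and its out-degree in the forest decreases. When no fork at $v$ is left, we declare $v$ processed, and both conditions still hold. Once all vertices are processed, (iii) holds.
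\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
An Eulerian set contains no arc between different strong components. We may therefore treat the strong components separately, and assume that $D$ is strong and has at least two vertices. Consider the nonzero polynomial
\[
 g(t)=\sum_{|S|=k}p(S)\prod_{e\in S}t_e\qquad(t\in\mathbb R^{A(D)}).
\]
By Lemma~\ref{lem:cut}, its derivative in the direction of each vector $\sigma_K$ is zero. So $g$ is invariant under translation by linear combinations of these vectors.

Let $C$ be a directed cycle, and put $L_C(t)=\sum_{e\in C}t_e$. Extend $C$ to a connected arc set $H$ by adding, for each vertex outside $C$, the first arc of a shortest directed path to $C$. Every vertex has exactly one outgoing arc in $H$. If some minimum AT-obstruction set is disjoint from $H$, then it has the required property.

Otherwise, $g(t)=0$ whenever $t$ vanishes on $H$. Take any $t$ with $L_C(t)=0$, and fix $e_0\in C$. By adding a linear combination of the vectors $\sigma_K$, we can make $t$ vanish on the spanning tree $H-e_0$. This does not change $L_C(t)$, so the new vector also vanishes at $e_0$. Hence $g(t)=0$, and $L_C$ divides $g$.

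We may thus assume that $L_C$ divides $g$ for every directed cycle $C$. These linear forms are pairwise non-proportional, so their product divides $g$. As $g$ has degree at most one in each variable, the directed cycles are pairwise arc-disjoint. Each vertex then lies on at most two of them, and each of them has at least two vertices. By Hall's theorem, we can choose distinct vertices $v_C\in V(C)$. Delete from each $C$ its arc leaving $v_C$. The remaining digraph has no directed cycle, so it is an AT-digraph.
\end{proof}

\section{Digraphs with large obstruction sets}

In both constructions for Theorem~\ref{thm:sharp}, the polynomial $P_D$ is symmetric or antisymmetric in most of its variables. We first use this to bring a minimum AT-obstruction set into a simple form, and then examine the corresponding coefficient.

Let $T$ be a rooted forest on a nonempty set $X$, and write $v^-$ for the parent of a non-root vertex $v$. Let $\mathcal L(T)$ be the set of orderings $w=(w_1,\dots,w_t)$ of $X$ in which parents precede their children. Put
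\[
 \psi_T=\prod_{v\text{ not a root}}\frac1{x_v-x_{v^-}},\qquad
 \psi_w=\prod_{j=2}^t\frac1{x_{w_j}-x_{w_{j-1}}}.
\]
The following is a special case of an identity of Greene~\cite{Greene}.

\begin{lemma}[Greene's identity]\label{lem:greene}
The sum $\sum_{w\in\mathcal L(T)}\psi_w$ equals $\psi_T$ if $T$ is a tree, and equals $0$ otherwise.
\end{lemma}

\begin{proof}
We use induction on $|X|$; the case $|X|=1$ is trivial. Let $v$ be a vertex without children, and insert $v$ into an ordering $w\in\mathcal L(T-v)$. Inserting it between consecutive entries $a$ and $b$ multiplies $\psi_w$ by
\[
 \frac1{x_v-x_a}-\frac1{x_v-x_b}.
\]
For an insertion at either end, the term of the missing neighbour is omitted. If $v$ has a parent, the sum of these factors over all positions after $v^-$ telescopes to $1/(x_v-x_{v^-})$, and the induction hypothesis applies. If $v$ is isolated, the sum over all positions is $0$.
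\end{proof}

\begin{lemma}[Normal form]\label{lem:normal}
Suppose that any two vertices of $D$ are adjacent, that $V(D)$ is partitioned into $I$ and $Z$, and that all vertices of $I$ have the same out-degree.
\begin{enumerate}
\item[\textup{(a)}] If $P_D$ is symmetric in the variables of $I$, then $D$ has a minimum AT-obstruction set $S_Z\cup U$. Here $S_Z$ lies inside $Z$, and $U$ consists of arcs between $I$ and $Z$, at most one at each vertex of $I$.
\item[\textup{(b)}] If $P_D$ is antisymmetric in the variables of $I$, then there are a partition $I=I_1\cup I_2$, a set $J\subseteq Z$ and a minimum AT-obstruction set $S_Z\cup U\cup M$. Here $S_Z$ lies inside $Z$, and $U$ consists of arcs between $I_1$ and $Z$, at most one at each vertex of $I_1$. The set $M$ is a matching between $I_1\cup J$ and $I_2$ that covers $I_1\cup J$ and all but at most one vertex of $I_2$.
\end{enumerate}
\end{lemma}

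\begin{proof}
For a permutation $\pi$, let $\chi(\pi)=1$ in case (a) and $\chi(\pi)=\sgn(\pi)$ in case (b). For a set $X\subseteq I$ of size $t\ge1$, define an operator on rational functions by
\[
 \Pi_X=\frac1{t!}\sum_{\pi\in\Sym(X)}\chi(\pi)\pi,
\]
where $\pi$ permutes the variables. Let $\Phi_X$ be a rooted forest on $X$ that has no edges in case (a), and is a matching with $\lfloor t/2\rfloor$ edges in case (b). Fix an ordering $w^0$ of $X$, and use it to identify orderings with permutations. We claim that
\begin{equation}\label{eq:imbalance}
 \sum_{w\in\mathcal L(\Phi_X)}\chi(w)\ne0.
\end{equation}
This is clear in case (a). In case (b), swap the entries of the first pair $(w_{2j-1},w_{2j})$ that is not an edge of $\Phi_X$. This is a sign-reversing involution on the orderings that have such a pair. The remaining $\lfloor t/2\rfloor!$ orderings all have the same sign.

We draw two conclusions from~\eqref{eq:imbalance} and Lemma~\ref{lem:greene}.
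\begin{enumerate}
\item[(1)] Let $z\in Z$, and let $T_0$ be obtained by joining $z$ to all roots of $\Phi_X$. For every tree $T$ on $X\cup\{z\}$ rooted at $z$, the function $\Pi_X\psi_T$ is a scalar multiple of $\Pi_X\psi_{T_0}$. Indeed, both are multiples of $\Pi_X\psi_{(z,w^0)}$, and the scalar for $T_0$ is the sum in~\eqref{eq:imbalance}.
\item[(2)] If $\Phi_X$ is disconnected, then $\Pi_X\psi_{w^0}=0$. Hence $\Pi_X\psi_T=0$ for every rooted tree $T$ on $X$.
\end{enumerate}

Order $V(D)$ so that $Z$ comes first, and let $O$ direct each edge towards its earlier end. Let $S$ be given by Theorem~\ref{thm:forest}. By (iii), each vertex is joined in $S$ to at most one earlier vertex. A component of $S[I]$ with $t$ vertices has $t-1$ arcs, so at most one arc of $S$ joins it to $Z$. Call the component \emph{free} if there is no such arc. For $z\in Z$, let $X_z$ be the union of the components of $S[I]$ that are joined to $z$. Choose a root in each component of $S$, taking it in $Z$ whenever possible, and let $N$ be the set of non-roots.

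Suppose that $X=X_z$ is nonempty. Let $T$ be the tree induced by $S$ on $X\cup\{z\}$, and put
\[
 Q=\frac{P_D}{\ell_{S\setminus T}}\prod_{v\in N}x_v.
\]
No arc of $S\setminus T$ meets $X$, and $X\subseteq N$. So $\pi Q=\chi(\pi)Q$ for all $\pi\in\Sym(X)$. Any tree $T'$ on $X\cup\{z\}$ can be realised by arcs of $D$, and $(S\setminus T)\cup T'$ is a forest with the same components as $S$. Root $T'$ at $z$. Since $d_D^+$ is constant on $X$, equation~\eqref{eq:roots} gives
\[
 \pm p\bigl((S\setminus T)\cup T'\bigr)
 =[x^{d_D^+}](Q\,\psi_{T'})=[x^{d_D^+}](Q\,\Pi_X\psi_{T'}).
\]
This is nonzero for $T'=T$, and hence for $T'=T_0$ by (1). We replace $T$ by $T_0$, and do this for each $z$ in turn.

Now let $T$ be a free component, with vertex set $X$. Summing~\eqref{eq:roots} over all choices of the root of $X$ gives
\[
 |X|\,p(S)=\pm[x^{d_D^+}](Q'\,\psi_T)
\]
for a fixed rooting of $T$ and a polynomial $Q'$ with $\pi Q'=\chi(\pi)Q'$ for all $\pi\in\Sym(X)$. Thus $\Pi_X\psi_T\ne0$, and $\Phi_X$ is connected by (2). So $|X|=1$ in case (a), which proves (a), and $|X|\le2$ in case (b).

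In case (b), at most one vertex of $I$ is isolated in $S$. Otherwise, exchanging two such vertices would negate the coefficient in~\eqref{eq:roots}. The arcs of $S$ inside $I$ now form a matching, and at most one end of each of them is joined to $Z$ in $S$. Put one end of each of these arcs in $I_1$, choosing the end joined to $Z$ if there is one. Let $I_2=I\setminus I_1$ and $J=\{z\in Z:|X_z|\text{ is odd}\}$. Then $S$ has the form described in (b).
\end{proof}

For disjoint vertex sets $X$ and $Y$, and a fixed order of the vertices, write
\[
 \Delta_X=\prod_{\substack{u,v\in X\\u<v}}(x_u-x_v),\qquad
 \Delta_{X,Y}=\prod_{u\in X,\,v\in Y}(x_u-x_v).
\]

\begin{lemma}[Vanishing criterion]\label{lem:vanish}
Let $X$ and $Z$ be disjoint sets with $|X|=\mu\ge1$. Let $U$ be a set of arcs between $X$ and $Z$, with at most one at each vertex of $X$ and with $U_z$ at each $z\in Z$. Let $Q$ be a product of $\delta$ factors of the form $x_z-x_{z'}$ with distinct $z,z'\in Z$. Let $a_z\ge1$ and $f_z$ be integers such that
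\begin{equation}\label{eq:room}
 f_z\le(\mu+1)a_z-U_z-1\qquad(z\in Z).
\end{equation}
If the monomial $\prod_{i\in X}x_i^\mu\prod_{z\in Z}x_z^{f_z}$ has a nonzero coefficient in
\[
 \Delta_X^2\cdot\frac{\prod_{i\in X,\,z\in Z}(x_i-x_z)^{a_z}}{\ell_U}\cdot Q,
\]
then $\delta\le|U|+\sum_{z\in Z}(a_z-1)$.
\end{lemma}

\begin{proof}
Take $X=\{1,\dots,\mu\}$. For polynomials $g_1,\dots,g_\mu$ in a variable $t$, put
\[
 L(g_1,\dots,g_\mu)=[x_1^\mu\cdots x_\mu^\mu]\ \Delta_X^2\prod_{i=1}^\mu g_i(x_i).
\]
This form is symmetric and multilinear. Let $g=\sum_jc_jt^j$ with $c_0$ invertible. Expanding both Vandermonde determinants gives $L(g,\dots,g)=\mu!\det(c_{\mu+2-i-j})_{i,j=1}^\mu$. We reverse the columns and apply Cramer's rule to the equation $g\cdot g^{-1}=1$ to obtain
\begin{equation}\label{eq:toeplitz}
 L(g,\dots,g)=\pm\mu!\det(c_{1+j-i})_{i,j=1}^\mu
 =\pm\mu!\,c_0^{\mu+1}\,[t^\mu]\frac1{g(t)}.
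\end{equation}

Put $u_z=1/x_z$ and $g_0(t)=\prod_z(1-tu_z)^{a_z}$. Let $g_i=g_0/(1-tu_z)$ if $U$ joins $i$ to $z$, and let $g_i=g_0$ if $U$ does not meet $i$. Let $\rho_z$ be the degree of $Q$ in $x_z$, so that $Q(x)=\pm Q(u)\prod_zx_z^{\rho_z}$. Up to sign, the coefficient in the statement equals
\begin{equation}\label{eq:dual}
 [u^E]\bigl(Q(u)\,L(g_1,\dots,g_\mu)\bigr),
 \qquad\text{where }E_z=\mu a_z-U_z+\rho_z-f_z.
\end{equation}
By~\eqref{eq:room}, we have $E_z>\rho_z-a_z$ for every $z$.

Apply~\eqref{eq:toeplitz} to the polynomial
\[
 g(t)=g_0(t)\Bigl(1+\sum_{z\in Z}\frac{\varepsilon_z}{1-tu_z}\Bigr),
\]
expand both sides as power series in the new variables $\varepsilon_z$, and compare the coefficients of $\prod_z\varepsilon_z^{U_z}$. On the left we get a positive multiple of $L(g_1,\dots,g_\mu)$. On the right we get a linear combination of the homogeneous parts of degree $\mu$ of the series
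\[
 H_b(u)=\prod_{z\in Z}(1-u_z)^{-b_z},\qquad a_z\le b_z\le a_z+U_z.
\]
Since $Q$ is homogeneous and~\eqref{eq:dual} is nonzero, $[u^E](Q(u)H_b(u))\ne0$ for one of these vectors $b$.

As $Q$ is a product of differences, $Q(u)$ is a linear combination of products $\prod_z(1-u_z)^{\gamma_z}$ with $\sum_z\gamma_z=\delta$ and $0\le\gamma_z\le\rho_z$. For some such $\gamma$ we therefore have
\[
 \prod_{z\in Z}[u_z^{E_z}](1-u_z)^{\gamma_z-b_z}\ne0.
\]
If $\gamma_z\ge b_z$ for some $z$, then $(1-u_z)^{\gamma_z-b_z}$ is a polynomial of degree at most $\rho_z-a_z<E_z$, and the product is zero. Hence $\gamma_z\le b_z-1\le U_z+a_z-1$ for all $z$. Summing over $z$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
The forest in Theorem~\ref{thm:forest} lies in $D-r$, so $\kappa(D)\le n-2$. This also settles the case $n=2$.

Let $m=n-2\ge1$, let $|I|=m$, and let $Z=\{r,s\}$. The digraph $D$ on $I\cup Z$ has the arcs $i\to j$ for all distinct $i,j\in I$, the arcs $r\to i$ and $i\to s$ for all $i\in I$, and $m$ parallel arcs $s\to r$. Every out-degree equals $m$, and
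\[
 P_D=\pm\Delta_I^2\,\Delta_{I,Z}\,(x_s-x_r)^m.
\]
Take the minimum AT-obstruction set $S=S_Z\cup U$ of Lemma~\ref{lem:normal}(a). Apply Lemma~\ref{lem:coefficient} with all edges of $U$ directed away from $Z$. We obtain a monomial with nonzero coefficient in $P_D/\ell_S$ whose exponent is $m$ at each $i\in I$ and at most $m-U_z$ at each $z\in Z$. Lemma~\ref{lem:vanish}, with $\mu=m$, $a_r=a_s=1$ and $\delta=m-|S_Z|$, gives $m-|S_Z|\le|U|$. Thus $\kappa(D)=|S|\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Put $m=\binom q2$. Take any tournament on a set $Z$ of size $q$; it has $m$ arcs. On a set $I$ of size $2m$, take a regular tournament of order $2m+1$ with one vertex deleted. It has $m$ vertices of out-degree $m$ and $m$ vertices of out-degree $m-1$. Label the latter as $i_e$, where $e$ ranges over the arcs inside $Z$. Add an arc from each $i_e$ to the tail of $e$, and direct all other edges between $I$ and $Z$ from $Z$ to $I$. The resulting tournament $D$ has $2m+q=q^2$ vertices. Its out-degrees are $m$ on $I$ and $2m$ on $Z$, and $P_D=\pm\Delta_{I\cup Z}$.

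Take $I_1$, $I_2$, $J$ and $S=S_Z\cup U\cup M$ as in Lemma~\ref{lem:normal}(b), and put $Y=Z\setminus J$. Apply Lemma~\ref{lem:coefficient} with $M$ directed towards $I_2$ and $U$ directed away from $Z$. Then $[x^f](P_D/\ell_S)\ne0$ for a vector $f$ that equals $m-1$ on $I_1$, equals $m$ on $I_2$, and satisfies
\[
 f(z)\le2m-U_z\quad(z\in Y),\qquad f(z)\le2m-1-U_z\quad(z\in J).
\]

Cauchy's determinant formula gives
\[
 \sum_{\pi\in\Sym(I_2)}\sgn(\pi)\,\pi\Bigl(\frac1{\ell_M}\Bigr)
 =\pm\frac{\Delta_{I_1\cup J}\,\Delta_{I_2}}{\Delta_{I_1\cup J,\,I_2}}.
\]
If $M$ misses a vertex of $I_2$, this follows from the usual formula by matching that vertex to a new variable $t$, multiplying by $t$, and letting $t\to\infty$. Since $f$ is constant on $I_2$, we may average $P_D/\ell_S$ over $\Sym(I_2)$ without changing the coefficient of $x^f$. It follows that $x^f$ has a nonzero coefficient in
\begin{equation}\label{eq:split}
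 \Bigl(\Delta_{I_2}^2\,\Delta_{I_2,Y}\Bigr)\cdot
 \Bigl(\Delta_{I_1}^2\,\frac{\Delta_{I_1,J}^2\,\Delta_{I_1,Y}}{\ell_U}\Bigr)\cdot Q,
 \qquad\text{where }Q=\frac{\Delta_J\,\Delta_Z}{\ell_{S_Z}}.
\end{equation}
Up to sign, $Q$ is a product of $\delta\ge m-|S_Z|$ differences.

Comparing total degrees in the variables of $I_2$ gives $|I_2|(|I_2|-1)\le m|I_2|$. Also $|I_2|\ge|I_1|+|J|$ and $|I_1|+|I_2|=2m$. Hence $|I_2|\in\{m,m+1\}$.

Suppose first that $|I_2|=m$. Then $|I_1|=|M|=m$ and $J=\varnothing$. The degree of $\Delta_{I_1}^2$ is already $\sum_{i\in I_1}f(i)$. So the coefficient of $\prod_{i\in I_1}x_i^{m-1}$ in the second factor of~\eqref{eq:split} is a scalar multiple of $\prod_{z\in Z}x_z^{m-U_z}$. The exponent left at each $z\in Z$ is at most $m$. Lemma~\ref{lem:vanish}, with $X=I_2$, all $a_z=1$, and the empty set in place of $U$, gives $\delta=0$. Thus $|S_Z|=m$ and $|S|\ge2m$.

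Suppose now that $|I_2|=m+1$. Then $|I_1|=m-1$ and $|M|=m-1+|J|$. The degree of $\Delta_{I_2}^2$ is $\sum_{i\in I_2}f(i)$, so the coefficient of $\prod_{i\in I_2}x_i^m$ in the first factor of~\eqref{eq:split} is a scalar multiple of $\prod_{z\in Y}x_z^{m+1}$. The exponent left at $z$ is at most $m-1-U_z$ for $z\in Y$, and at most $2m-1-U_z$ for $z\in J$. These are exactly the bounds~\eqref{eq:room} for $X=I_1$ and $\mu=m-1$, with $a_z=1$ on $Y$ and $a_z=2$ on $J$. Lemma~\ref{lem:vanish} gives $m-|S_Z|\le\delta\le|U|+|J|$, and so
\[
 |S|=|S_Z|+|U|+(m-1+|J|)\ge2m-1.
\]
In both cases $\kappa(D)\ge2m-1=q^2-q-1$.
\end{proof}

\section{List-avoiding orientations}

We use the following criterion of Akbari et al.~\cite{ADEOS}; see also~\cite[Theorem~1.4]{BCMMW}. A proof for multigraphs is given in~\cite[Section~5]{DZ}.

\begin{proposition}\label{prop:criterion}
Let $H$ be an AT-digraph whose underlying graph is a spanning subgraph of $G$. If $|F(v)|\le d_H^+(v)$ for all $v$, then $G$ has an $F$-avoiding orientation.
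\end{proposition}

\begin{proof}[Proof of Corollary~\ref{cor:avoid}]
Call a vertex $v$ \emph{tight} if $|F(v)|=d_D^+(v)$. Let $D_i$ be a strong component of $D$. Apply Theorem~\ref{thm:forest} to $D_i$, taking $r$ to be tight if $D_i$ has a tight vertex. As $r$ is isolated in the resulting forest $S_i$, no component of $S_i$ contains two tight vertices. We can therefore choose the roots of $S_i$ so that every tight vertex of $D_i$ is a root.

By~\eqref{eq:roots}, the polynomial $P_{D_i-S_i}$ has a nonzero coefficient at the monomial whose exponent is $d_{D_i}^+(v)$ at each root $v$ and $d_{D_i}^+(v)-1$ at every other vertex $v$. So the underlying graph of $D_i-S_i$ has an orientation $H_i$ with these out-degrees. Since $P_{H_i}=\pm P_{D_i-S_i}$, equation~\eqref{eq:AT} gives $\diff(H_i)\ne0$.

Let $H$ consist of all the $H_i$ and all arcs of $D$ between different strong components. The latter arcs lie on no directed cycle of $H$, so $\diff(H)=\prod_i\diff(H_i)\ne0$. Each tight vertex has the same out-degree in $H$ as in $D$, and the out-degree of any other vertex drops by at most one. Hence $|F(v)|\le d_H^+(v)$ for all $v$, and Proposition~\ref{prop:criterion} applies.
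\end{proof}

\end{document}
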